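\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\calA{\mathcal{A}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calL{\mathcal{L}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{The Sharp Step Size Range of Softmax Policy Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Softmax policy gradient with exact evaluations converges for every constant step size in a finite discounted MDP. With entropy regularization, convergence has been proved only for small step sizes, and experiments suggest that it fails for large ones. This paper locates the threshold. For discount factor $\gamma$, regularization parameter $\tau$ and initial distribution $\mu$, it is
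\[
\eta_*=\frac{4(1-\gamma)}{\tau\,\bigl(\gamma+(1-\gamma)\|\mu\|_\infty\bigr)} .
\]
We establish 1) monotone global convergence for all $\eta\le\eta_*$, whatever the rewards and the number of actions, 2) global linear convergence for all $\eta<\eta_*$ with explicit constants, 3) the exact local rate, and failure from almost every initialization on some MDP for each $\eta>\eta_*$, 4) periodic orbits at step sizes exponentially below the local stability threshold of an instance, and 5) the exact constant in the $1/k$ rate of the unregularized method, for every step size, when the optimal policy is unique.
\end{abstract}

\section{Introduction}
Policy gradient (PG) methods solve reinforcement learning problems by gradient ascent over a parameterized class of policies. We consider a Markov Decision Process (MDP) $(\calS,\calA,P,r,\gamma)$ with finitely many states, $n=|\calA|\ge2$ actions, transition probabilities $P(s'|s,a)$, rewards $r(s,a)\in[0,r_{\max}]$ and discount factor $\gamma\in[0,1)$. For $\tau\geq0$, the entropy regularized value of a policy $\pi$ is
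\[
V^\pi(s)=\E\Big[\sum_{t=0}^\infty\gamma^t\bigl(r(s_t,a_t)-\tau\log\pi(a_t|s_t)\bigr)\,\Big|\,s_0=s,\pi\Big],
\]
and $V^\pi(\rho)=\E_{s\sim\rho}[V^\pi(s)]$. We suppress $\tau$ in the notation. Fix a distribution $\mu$ with $\tilde\mu=\min_s\mu(s)>0$. Under the softmax parameterization $\pi_\theta(a|s)\propto\exp(\theta_{s,a})$, gradient ascent with constant step size $\eta>0$ reads
\begin{equation}\label{eq:pg}
\theta^{k+1}=G(\theta^k),\qquad G(\theta)=\theta+\eta\,\nabla_\theta V^{\pi_\theta}(\mu).
\end{equation}
This is \emph{softmax PG} when $\tau=0$ and \emph{entropy softmax PG} when $\tau>0$. We ask for which $\eta$ it converges, and how fast.

\subsection{Related Work}
For softmax PG with a small step size, convergence is proved in \cite{AKLM} and an $O(1/k)$ rate in \cite{Mei}. See also \cite{Walton} for bandits in continuous time, and \cite{LT} for an asymptotic bound that involves the action gaps. The transient phase can be exponentially long \cite{LWCC}. Liu, Li and Wei \cite{LLW} remove the step size restriction by estimating the policy improvement at each state. Their upper and lower bounds are both of order $1/k$, but the ratio of the two constants is exponential in $\eta$. For natural policy gradient, sharp asymptotic rates are given in \cite{LLW,phi}.

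For entropy softmax PG with $r_{\max}=1$, linear convergence is proved in \cite{Mei} for $\eta$ of order $(1-\gamma)^3/(1+\tau\log n)$. The widest range we know of is that of \cite[Theorem~6.9]{LLW}, namely $\eta<\beta$, where $\beta$ solves
\begin{equation}\label{eq:beta}
\exp\Big(-\frac{2\beta(1+\tau\log n)}{(1-\gamma)^2}\Big)=\frac{\tau\beta}{2(1-\gamma)}.
\end{equation}
In both works the rate is proportional to $\kappa^2$, where $\kappa=\inf_{k,s,a}\pi^k(a|s)$ is shown to be positive but is not estimated for general MDPs. The question of larger step sizes is raised in \cite[Remark~6.2]{LLW}, with numerical evidence of non-convergence. More recently, explicit rates are obtained in \cite{Labbi} for a modified method, which projects after each step and whose step size is limited by the smoothness constant. The gradient flow with log-linear policies is treated in \cite{CSS}. In contrast to \eqref{eq:pg}, entropy regularized natural policy gradient converges throughout its range of step sizes \cite{Cen}.

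\subsection{Main Contributions}
For $\tau>0$ let
\begin{equation}\label{eq:etastar}
\bar d=\gamma+(1-\gamma)\|\mu\|_\infty\le1,\qquad \eta_*=\frac{4(1-\gamma)}{\tau\,\bar d}.
\end{equation}
\begin{itemize}
\item \textbf{The whole range of step sizes for entropy softmax PG.} The method converges from every initialization on every MDP if $\eta\le\eta_*$, see Theorem~\ref{thm:global}. For each $\eta>\eta_*$ there is an MDP on which it fails from almost every initialization, see Theorem~\ref{thm:sharp}. The ratio $\eta_*/\beta$ is at least of order $1/(\tau(1-\gamma))$, up to a logarithm.
\item \textbf{Explicit linear convergence.} For $\eta<\eta_*$ the rate is proportional to $\kappa$ rather than $\kappa^2$, and $\kappa$ is bounded below explicitly, see Theorem~\ref{thm:linear}. The exact local rate is given in Theorem~\ref{thm:local}.
\item \textbf{Local stability does not imply global convergence.} On a given MDP the optimum is attracting up to a step size $\eta_{\rm loc}\ge\eta_*$. One might hope for global convergence on this larger range. Theorem~\ref{thm:cycle} disproves this with periodic orbits at $\eta/\eta_{\rm loc}=O(n^{-1}\log n)$.
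\item \textbf{Exact asymptotics of softmax PG.} If $\tau=0$ and the optimal policy is unique, then $k\,(V^*(\mu)-V^k(\mu))\to|\calS|(n-1)/(n\eta)$ for every $\eta>0$. An upper bound of the same form holds without uniqueness, see Theorem~\ref{thm:unreg}.
\end{itemize}
The plan of bounding the state-wise improvement is taken from \cite{LLW}. The main new ingredient is a bound on this improvement with the optimal constant and no dependence on the size of the advantages. We combine it with a linear recursion for $Q^k-\tau\theta^k$, which was used in \cite{Mei} for bandits with $\eta\tau\le1$. In a bandit $Q^k$ is constant. In an MDP it drifts, and the improvement bound controls the drift.

\subsection{Outline of This Paper}
Section~\ref{sec:frame} contains the preliminaries and the improvement bound. Sections~\ref{sec:ent} and~\ref{sec:unreg} treat $\tau>0$ and $\tau=0$, respectively, and Section~\ref{sec:concl} lists the remaining questions. Two technical lemmas are proved in the appendices.

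\section{General Analysis Framework}\label{sec:frame}
\subsection{Preliminaries}
The action value and the advantage function are
\[
Q^\pi(s,a)=r(s,a)+\gamma\,\E_{s'\sim P(\cdot|s,a)}[V^\pi(s')],\qquad
A^\pi(s,a)=Q^\pi(s,a)-\tau\log\pi(a|s)-V^\pi(s).
\]
A subscript $s$ denotes a vector indexed by actions, a superscript $k$ refers to $\pi^k=\pi_{\theta^k}$, and a star refers to an optimal policy. We write $\spn(x)=\max_ax_a-\min_ax_a$. One has $\langle\pi_s,A^\pi_s\rangle=0$ and
\[
0\le Q^\pi\le R:=\frac{r_{\max}+\tau\log n}{1-\gamma}.
\]
The visitation measure $d^\pi_\rho(s)=(1-\gamma)\sum_t\gamma^t\Pr(s_t=s\,|\,s_0\sim\rho,\pi)$ satisfies $(1-\gamma)\tilde\mu\le d_\mu^\pi(s)\le\bar d$.

Let $P^\pi$ and $\calT^\pi$ be the state transition matrix and the regularized Bellman operator of $\pi$. We use the performance difference lemma \cite[Lemmas~2.1 and~6.1]{LLW} in the form
\begin{equation}\label{eq:pdl}
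V^{\pi'}-V^\pi=(I-\gamma P^{\pi'})^{-1}\bigl(\calT^{\pi'}V^\pi-V^\pi\bigr),\qquad
\calT^{\pi'}V^\pi(s)-V^\pi(s)=\langle\pi'_s,A^\pi_s\rangle-\tau\KL(\pi'_s\|\pi_s).
\end{equation}
Note that $\rho^T(I-\gamma P^{\pi'})^{-1}=(d^{\pi'}_\rho)^T/(1-\gamma)$. For $\tau>0$ the optimal policy is unique, $\pi_s^*\propto\exp(Q^*_s/\tau)$, and $A^*=0$. Hence \eqref{eq:pdl} gives
\begin{equation}\label{eq:kl}
V^*(\rho)-V^\pi(\rho)=\frac{\tau}{1-\gamma}\E_{s\sim d^\pi_\rho}\bigl[\KL(\pi_s\|\pi_s^*)\bigr].
\end{equation}

By the formula for the gradient \cite{Mei}, the update \eqref{eq:pg} is
\begin{equation}\label{eq:update}
\theta^{k+1}_{s,a}=\theta^k_{s,a}+u^k_{s,a},\qquad u^k_{s,a}=\eta^k_s\,\pi^k_{s,a}A^k_{s,a},\qquad \eta_s^k=\frac{\eta\,d_\mu^k(s)}{1-\gamma}.
\end{equation}
Since $\sum_au^k_{s,a}=0$, we may and do work in the subspace $\Theta=\{\theta:\sum_a\theta_{s,a}=0\text{ for all }s\}$. The words ``almost every'' refer to Lebesgue measure on $\Theta$. Set $\alpha_s^k=\tau\eta_s^k$. For $\tau>0$,
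\begin{equation}\label{eq:alpha}
\eta\tau\tilde\mu\le\alpha_s^k\le4\eta/\eta_*.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\tau>0$, let $\pi$ be a softmax policy, and put $Y(s)=\spn(A^\pi_s)$. Then
\[
V^*-V^\pi\le(I-\gamma P^{\pi^*})^{-1}Y\qquad\text{and}\qquad\|V^*-V^\pi\|_\infty\le\frac{\|Y\|_\infty^2}{8\tau(1-\gamma)}.
\]
\end{lemma}
\begin{proof}
By the Gibbs variational principle, $\langle\pi_s^*,A_s^\pi\rangle-\tau\KL(\pi_s^*\|\pi_s)\le\tau\log\E_{a\sim\pi_s}[\exp(A^\pi_{s,a}/\tau)]$. Since $A_s^\pi$ has mean zero under $\pi_s$, the right side is at most $\max_aA^\pi_{s,a}\le Y(s)$. By Hoeffding's lemma it is also at most $Y(s)^2/(8\tau)$. Now apply \eqref{eq:pdl}.
\end{proof}

\subsection{Improvement Lower Bound}
For a probability vector $\pi$ and a positive vector $f$, let $\Ent_\pi(f)=\E_\pi[f\log f]-\E_\pi[f]\log\E_\pi[f]$. The next lemma is proved in Appendix~\ref{app:ent}.
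\begin{lemma}\label{lem:ent}
One has $\Ent_\pi(f)\le\frac12\bigl(\sqrt{\max_af_a}-\sqrt{\min_af_a}\bigr)^2$.
\end{lemma}

\begin{lemma}[Improvement Lower Bound]\label{lem:improve}
Let $\tau\ge0$ and $\eta>0$. Fix $k$ and $s$, and write $u=u_s^k$, $\pi=\pi_s^k$ and $Z=\E_\pi[e^u]$. Then
\begin{align}
\calT^{k+1}V^k(s)-V^k(s)&=\frac1{\eta_s^kZ}\Big(\sum_au_a(e^{u_a}-1)-\alpha_s^k\Ent_\pi(e^u)\Big)\label{eq:identity}\\
&\ge\frac{4-\alpha_s^k}{2\eta_s^kZ}\Big(e^{\max_au_a/2}-e^{\min_au_a/2}\Big)^2,\label{eq:improve}
\end{align}
and the inequality is strict unless $u=0$.
\end{lemma}
\begin{proof}
We have $\pi^{k+1}_{s,a}=\pi_ae^{u_a}/Z$. Therefore
\[
\langle\pi_s^{k+1},A_s^k\rangle=\frac1{\eta_s^kZ}\sum_au_ae^{u_a},\qquad\KL(\pi_s^{k+1}\|\pi)=\frac{\Ent_\pi(e^u)}{Z}.
\]
Together with $\sum_au_a=0$ and \eqref{eq:pdl}, this gives \eqref{eq:identity}.

Suppose $u\ne0$, and put $p=e^{\max_au_a/2}>1$ and $q=e^{\min_au_a/2}<1$. The Cauchy--Schwarz inequality applied to $\int_0^xe^{t/2}dt$ gives $x(e^x-1)\ge4(e^{x/2}-1)^2$, strictly for $x\neq0$. (This is a standard step in the theory of logarithmic Sobolev inequalities \cite{DSC}.) Keeping only the largest and the smallest entry of $u$, we obtain
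\[
\sum_au_a(e^{u_a}-1)>4(p-1)^2+4(1-q)^2\ge2(p-q)^2.
\]
On the other hand, $\Ent_\pi(e^u)\le\frac12(p-q)^2$ by Lemma~\ref{lem:ent}. This proves \eqref{eq:improve}.
\end{proof}

\begin{remark}
In \cite[Lemma~6.7]{LLW} the two terms in \eqref{eq:identity} are estimated separately by quadratics in $u$. This costs a factor $\exp(-2\eta R/(1-\gamma))$ and leads to \eqref{eq:beta}. Above, both terms are compared with the same quantity $(p-q)^2$, so the size of $u$ does not matter.
\end{remark}

\section{Entropy Softmax Policy Gradient}\label{sec:ent}
Throughout this section $\tau>0$, and $\theta^*\in\Theta$ is the parameter of $\pi^*$. Let
\[
F(\pi)=\mathrm{diag}(\pi)-\pi\pi^T,\qquad y_s^k=Q_s^k-\tau\theta_s^k,\qquad M_s^k=I-\alpha_s^kF(\pi_s^k).
\]
The vectors $y_s^k$ and $A_s^k$ differ by a multiple of $\one$. Thus $\spn(y_s^k)=\spn(A_s^k)$ and $u_s^k=\eta_s^kF(\pi_s^k)y_s^k$, whence
\begin{equation}\label{eq:rec}
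y_s^{k+1}=M_s^ky_s^k+\bigl(Q_s^{k+1}-Q_s^k\bigr).
\end{equation}
The condition $\eta\le\eta_*$ gives $\alpha_s^k\le4$, which has two consequences.
\begin{enumerate}
\item[(a)] By Lemma~\ref{lem:improve} and \eqref{eq:pdl}, $V^{k+1}\ge V^k$, and hence $Q^{k+1}\ge Q^k$.
\item[(b)] The matrix $M_s^k$ is stochastic. Indeed, its rows sum to one, its off-diagonal entries are $\alpha_s^k\pi^k_{s,a}\pi^k_{s,b}\geq0$, and its diagonal entries are $1-\alpha_s^k\pi^k_{s,a}(1-\pi^k_{s,a})\ge1-\alpha_s^k/4$.
\end{enumerate}

\subsection{Global Convergence Results}
Let $\sigma_0=\max_s\spn(\theta_s^0)$, which is zero for the uniform initialization.

\begin{lemma}[Lower Bound on Action Probabilities]\label{lem:kappa}
If $\eta\le\eta_*$, then $\spn(\theta_s^k)\le2\sigma_0+3R/\tau$ for all $k$ and $s$. Consequently,
\[
\pi^k(a|s)\ge\kappa_0:=\frac1n\exp\Big(-2\sigma_0-\frac{3R}{\tau}\Big).
\]
\end{lemma}
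\begin{proof}
Fix $s$ and drop it from the notation. Since $\theta^0\in\Theta$, we have $|\theta_a^0|\le\sigma_0$. By \eqref{eq:rec}, (a) and (b), $\min_ay_a^k$ is non-decreasing in $k$, so $y_a^k\ge-\tau\sigma_0$. Hence
\[
\theta_a^k=(Q_a^k-y_a^k)/\tau\le U:=\sigma_0+R/\tau.
\]
For the lower bound, let $w=\alpha^k\pi_a^k(1-\pi_a^k)\in[0,1]$ and $m=\sum_{b\ne a}\pi_b^k\theta_b^k/(1-\pi_a^k)$. Then
\[
\theta_a^{k+1}=\theta_a^k+\eta^k\pi_a^k\sum_{b\ne a}\pi_b^k\bigl(Q_a^k-Q_b^k-\tau\theta_a^k+\tau\theta_b^k\bigr)\ge(1-w)\theta_a^k+w\,(m-R/\tau).
\]
The average $m$ puts larger weights on larger entries, so it is at least the arithmetic mean of $(\theta^k_b)_{b\ne a}$. That mean equals $-\theta_a^k/(n-1)\ge-U$. By induction $\theta_a^k\ge-U-R/\tau$ for all $k$, and the claim follows.
\end{proof}

\begin{theorem}[Global Convergence]\label{thm:global}
For any step size $\eta\in(0,\eta_*]$ and any $\theta^0$, the values $V^k(s)$ increase to $V^*(s)$ for every $s$, and $\theta^k\to\theta^*$.
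\end{theorem}
\begin{proof}
Monotonicity is (a). By Lemma~\ref{lem:kappa} the iterates have a limit point $\bar\theta\in\Theta$. Since $V^k(\mu)$ converges and $G$ is continuous, $\bar\theta$ and $G(\bar\theta)$ have the same value at $\mu$. By \eqref{eq:pdl} and the strictness in Lemma~\ref{lem:improve}, the update at $\bar\theta$ vanishes at every state. Thus the advantage function at $\bar\theta$ is zero, and $\bar\theta=\theta^*$ by Lemma~\ref{lem:gap}. So the bounded sequence $\theta^k$ has $\theta^*$ as its only limit point.
\end{proof}

To obtain a rate, we estimate Dobrushin's ergodic coefficient \cite{Dob} of $M_s^k$.
\begin{lemma}\label{lem:dob}
Let $\pi$ be a probability vector, $\alpha\in[0,4]$ and $M=I-\alpha F(\pi)$. For every vector $y$,
\[
\spn(My)\le\Bigl(1-\alpha\bigl(1-\tfrac\alpha4\bigr)\min_a\pi_a\Bigr)\spn(y).
\]
\end{lemma}
\begin{proof}
Take $a\ne b$ with $\pi_a\le\pi_b$, and let $\omega=\sum_c\min(M_{ac},M_{bc})$. After the common part of the two rows is removed, each has mass $1-\omega$. Hence $|(My)_a-(My)_b|\le(1-\omega)\spn(y)$.

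For $c\notin\{a,b\}$ the summand of $\omega$ is $\alpha\pi_a\pi_c$. For $c\in\{a,b\}$ it is at least $\min(1-\frac\alpha4,\alpha\pi_a\pi_b)\ge(1-\frac\alpha4)\alpha\pi_a\pi_b$, because both numbers lie in $[0,1]$. Therefore
\[
\omega\ge\bigl(1-\tfrac\alpha4\bigr)\alpha\pi_a\,(1-\pi_a-\pi_b+2\pi_b)\ge\bigl(1-\tfrac\alpha4\bigr)\alpha\pi_a.\qedhere
\]
\end{proof}

\begin{theorem}[Linear Convergence]\label{thm:linear}
Let $\eta\in(0,\eta_*)$, and let $\kappa>0$ be any lower bound on all $\pi^k(a|s)$, such as their infimum or the explicit constant $\kappa_0$. Define
\[
\delta=\eta\,\tau\,\tilde\mu\,\kappa\Big(1-\frac\eta{\eta_*}\Big),\qquad C_0=\tau\sigma_0+(n+1)R,\qquad K=\Big\lceil\frac{e\,n}{(1-\gamma)\delta}\Big\rceil.
\]
Then
\begin{equation}\label{eq:rate1}
\forall\,k\ge0:\quad\|V^*-V^k\|_\infty\le\frac{C_0^2}{8\tau(1-\gamma)}\,e^{-2\lfloor k/K\rfloor}.
\end{equation}
Moreover, with $k_0=K\bigl\lceil\log\frac{nC_0}{4\tau(1-\gamma)}\bigr\rceil$,
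\begin{equation}\label{eq:rate2}
\forall\,k\ge k_0:\quad\|V^*-V^k\|_\infty\le\frac{2\tau(1-\gamma)}{n^2}\,e^{-\delta(k-k_0)}.
\end{equation}
\end{theorem}
\begin{proof}
Define non-negative vectors indexed by states,
\[
Y^k(s)=\spn(y_s^k),\qquad D^k(s)=\sum_a(Q^*_{s,a}-Q^k_{s,a}),\qquad\Phi^k=Y^k+D^k.
\]
Note that $\|\Phi^0\|_\infty\le C_0$. By \eqref{eq:alpha}, $\delta\le\alpha_s^k(1-\alpha_s^k/4)\kappa\le1$. By (a), $\spn(Q_s^{k+1}-Q_s^k)\le D^k(s)-D^{k+1}(s)$. Thus \eqref{eq:rec} and Lemma~\ref{lem:dob} give $Y^{k+1}\le(1-\delta)Y^k+D^k-D^{k+1}$, that is,
\begin{equation}\label{eq:lyap}
\Phi^{k+1}\le\Phi^k-\delta Y^k.
\end{equation}

Let $\bar P(s,s')=\frac1n\sum_aP(s'|s,a)$, so that $D^k=n\gamma\bar P(V^*-V^k)$. By the first bound in Lemma~\ref{lem:gap}, $\Phi^k\le BY^k$, where
\[
B=I+n\gamma\bar P(I-\gamma P^{\pi^*})^{-1}
\]
has non-negative entries and row sums at most $n/(1-\gamma)$. By \eqref{eq:lyap} the sequence $\Phi^k$ is non-increasing, and
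\[
K\,\Phi^{k+K}\le\sum_{j=k}^{k+K-1}\Phi^j\le B\sum_{j=k}^{k+K-1}Y^j\le\frac1\delta B\,\Phi^k.
\]
It follows that $\|\Phi^{k+K}\|_\infty\le e^{-1}\|\Phi^k\|_\infty$, so $\|\Phi^k\|_\infty\le C_0e^{-\lfloor k/K\rfloor}$. The second bound in Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:quad}
\|V^*-V^k\|_\infty\le\frac{\|\Phi^k\|^2_\infty}{8\tau(1-\gamma)},
\end{equation}
which proves \eqref{eq:rate1}.

For $k\ge k_0$ we have $\|\Phi^k\|_\infty\le4\tau(1-\gamma)/n$. Then \eqref{eq:quad} yields $D^k(s)\le n\|V^*-V^k\|_\infty\le\frac12\|\Phi^k\|_\infty$. Rewriting \eqref{eq:lyap} as $\Phi^{k+1}\le(1-\delta)\Phi^k+\delta D^k$, we get $\|\Phi^{k+1}\|_\infty\le(1-\delta/2)\|\Phi^k\|_\infty$. Iterating from $k_0$ and using \eqref{eq:quad} again proves \eqref{eq:rate2}.
\end{proof}

\begin{remark}
Take $r_{\max}=1$. The solution of \eqref{eq:beta} is $\beta=(1-\gamma)W(4R/\tau)/(2R)$, where $W(x)\le\log(1+x)$ is the Lambert function. Hence
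\[
\frac{\eta_*}{\beta}\ge\frac{8R/\tau}{\log(1+4R/\tau)}>2,\qquad\text{where }\ \frac R\tau\ge\frac1{\tau(1-\gamma)}.
\]
On the range $\eta<\beta$, the contraction factor in \cite[Theorem~6.9]{LLW} is $1-c$ with $c\le2(1-\gamma)\eta\tau\tilde\mu\kappa^2$. On the same range $\delta\ge\eta\tau\tilde\mu\kappa/2$. Thus \eqref{eq:rate2} gains a factor of order $1/((1-\gamma)\kappa)$ in the exponent. This is typically exponentially large in $1/\tau$, since $\kappa\le\min_{s,a}\pi^*(a|s)$.
\end{remark}

\subsection{Local Rate and Sharpness of the Threshold}
The matrix $F(\pi_s^*)$ is positive definite on $\one^\perp$. Denote its eigenvalues there by $\lambda_{s,1},\dots,\lambda_{s,n-1}$, and define
\[
\chi=\max_{s,i}\Big|1-\frac{\eta\,\tau\,d^*_\mu(s)\,\lambda_{s,i}}{1-\gamma}\Big|,\qquad
\eta_{\rm loc}=\frac{2(1-\gamma)}{\tau\max_{s,i}d_\mu^*(s)\lambda_{s,i}}.
\]
Then $\chi<1$ if $\eta<\eta_{\rm loc}$, and $\chi>1$ if $\eta>\eta_{\rm loc}$. Since $x^TF(\pi)x=\mathrm{Var}_\pi(x)\le\spn(x)^2/4\le\|x\|_2^2/2$, we have $\lambda_{s,i}\le1/2$, and so $\eta_{\rm loc}\ge\eta_*$.

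We first compute the Jacobian of $G$. By \eqref{eq:kl}, $V^{\pi_\theta}\to V^*$ if and only if $\theta\to\theta^*$ in $\Theta$. Moreover, the Hessian of $\KL(\pi_{\theta,s}\|\pi^*_s)$ at $\theta_s^*$ is $F(\pi_s^*)$. Hence near $\theta^*$ there are constants $c_1,c_2>0$ with
\begin{equation}\label{eq:compare}
c_1\|\theta-\theta^*\|_2^2\le\|V^*-V^{\pi_\theta}\|_\infty\le c_2\|\theta-\theta^*\|_2^2.
\end{equation}
The vector $Q^*_s-\tau\theta_s^*$ is a multiple of $\one$, and $F(\pi)\one=0$. Therefore
\[
G(\theta)_s-\theta_s=\frac{\eta\,d_\mu^{\pi_\theta}(s)}{1-\gamma}F(\pi_{\theta,s})\bigl(Q_s^{\pi_\theta}-Q_s^*-\tau(\theta_s-\theta_s^*)\bigr),
\]
where $Q^{\pi_\theta}-Q^*=O(\|\theta-\theta^*\|_2^2)$ by \eqref{eq:compare}. So $J=DG(\theta^*)$ is block diagonal, with blocks $I-\frac{\eta\tau d_\mu^*(s)}{1-\gamma}F(\pi_s^*)$. It is symmetric, and its norm on $\Theta$ is $\chi$.

The next lemma is a variant of the stable manifold argument for gradient methods \cite{LSJR,AZS}. A proof is given in Appendix~\ref{app:null}.
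\begin{lemma}\label{lem:null}
Let $0<\chi'<\chi$. The set of $\theta^0\in\Theta$ for which $\theta^k\to\theta^*$ and $\|\theta^k-\theta^*\|_2=O((\chi')^k)$ has measure zero.
\end{lemma}

\begin{theorem}[Exact Local Rate]\label{thm:local}
Consider any MDP.
\begin{enumerate}
\item[\textup{1)}] If $\eta\le\eta_{\rm loc}$ and $V^k\to V^*$, then $\limsup_k\|V^*-V^k\|_\infty^{1/k}\le\chi^2$, with equality for all such $\theta^0$ outside a set of measure zero. If $\eta<\eta_{\rm loc}$, then $V^k\to V^*$ for all $\theta^0$ near $\theta^*$.
\item[\textup{2)}] If $\eta>\eta_{\rm loc}$, then $V^k\not\to V^*$ for almost every $\theta^0$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $\theta\to\theta^*$ we have $\|G(\theta)-\theta^*\|_2\le(\chi+o(1))\|\theta-\theta^*\|_2$. With \eqref{eq:compare}, this gives the upper bound and the local convergence. Equality follows from \eqref{eq:compare} and Lemma~\ref{lem:null}, applied to all rational $\chi'\in(0,\chi)$. For 2), apply Lemma~\ref{lem:null} with $\chi'=1$.
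\end{proof}

\begin{theorem}[Sharpness of $\eta_*$]\label{thm:sharp}
Fix $\calS$, $\mu$, $\gamma$, $\tau$, $n$ and $r_{\max}$. There is an MDP with these parameters on which $V^k\not\to V^*$ for almost every $\theta^0$ whenever
\[
\eta>\eta_*\Big(1+\frac{n-2}{2}\,e^{-r_{\max}/\tau}\Big).
\]
In particular, every $\eta>\eta_*$ fails for $n=2$, and it fails for any other $n$ once $r_{\max}/\tau$ is large enough. For $n=2$ and $\eta=\eta_*$, the convergence on this MDP is slower than linear for almost every $\theta^0$.
\end{theorem}
\begin{proof}
Choose $s_0$ with $\mu(s_0)=\|\mu\|_\infty$, and let every action in every state lead to $s_0$. Then $d_\mu^*(s_0)=\bar d$. Give reward $r_{\max}$ to actions $1$ and $2$, and reward $0$ to the others. Then
\[
\pi^*(1|s)=\pi^*(2|s)=p:=\bigl(2+(n-2)e^{-r_{\max}/\tau}\bigr)^{-1},
\]
and $(1,-1,0,\dots,0)$ is an eigenvector of $F(\pi^*_{s_0})$ with eigenvalue $p$. Hence $\eta_{\rm loc}\le\eta_*/(2p)$, and part 2) of Theorem~\ref{thm:local} applies. For $n=2$ and $\eta=\eta_*$ we have $\eta=\eta_{\rm loc}$ and $\chi=1$, so part 1) gives the last claim.
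\end{proof}

\begin{remark}
The same example shows that the exponent in \eqref{eq:rate2} has the right order for $\eta\le\eta_*/2$. Suppose $|\calS|\ge2$, and take $s\ne s_0$ with $\mu(s)=\tilde\mu$, so that $d_\mu^*(s)=(1-\gamma)\tilde\mu$. Testing $F(\pi_s^*)$ on the centered indicator of the least likely action gives $\min_i\lambda_{s,i}\le2\pi^*_{\min}$, where $\pi^*_{\min}=\min_a\pi^*(a|s)$. Hence $\chi^2\ge1-4\eta\tau\tilde\mu\,\pi^*_{\min}$. For $\theta^0$ near $\theta^*$, the infimum of the action probabilities is close to $\pi^*_{\min}$.
\end{remark}

\subsection{Periodic Orbits below the Local Threshold}
On a particular MDP, $\eta_{\rm loc}$ can be much larger than $\eta_*$. The strongest conceivable form of Theorem~\ref{thm:global} would assert global convergence for all $\eta<\eta_{\rm loc}$. This is false even for bandits with zero rewards. A similar gap between local and global convergence is known for logistic regression \cite{Meng}.

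\begin{theorem}[Local Stability Does Not Imply Global Convergence]\label{thm:cycle}
Consider one state, $n$ actions and $r\equiv0$, so that $\eta_{\rm loc}=2n(1-\gamma)/\tau$. For every sufficiently large $n$ there are a step size
\[
\eta\le(1+o(1))\,\frac{(1-\gamma)\log n}{\tau}
\]
and an initialization for which $\pi^k$ has period $n$ and $V^k$ is a constant smaller than $V^*$.
\end{theorem}
\begin{proof}
The optimal policy is uniform and all $\lambda_{s,i}$ equal $1/n$, which gives the value of $\eta_{\rm loc}$. With $\alpha=\eta\tau/(1-\gamma)$, the update is
\begin{equation}\label{eq:bandit}
\theta^+_j=\theta_j-\alpha\,\pi_j\bigl(\theta_j-\langle\pi,\theta\rangle\bigr).
\end{equation}

\emph{Reduction to a scalar map.} Suppose that $c>0$ and distinct numbers $x_0,\dots,x_{n-1}$ satisfy
\begin{equation}\label{eq:cyc}
x_{j-1}=x_j(1-ce^{x_j})\qquad\text{for all $j$ modulo $n$.}
\end{equation}
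Summing over $j$ gives $\sum_jx_je^{x_j}=0$. Take $\theta=x$ and $\alpha=c\sum_je^{x_j}$. Then $\langle\pi,\theta\rangle=0$ and $\alpha\pi_j=ce^{x_j}$, so \eqref{eq:bandit} gives $\theta_j^+=x_{j-1}$. By symmetry, every iteration shifts the non-uniform policy cyclically, and the value does not change. (Subtracting the mean of $x$ puts the orbit in $\Theta$.) It remains to solve \eqref{eq:cyc} with $\alpha\le(1+o(1))\log n$.

\emph{Construction of the cycle.} For $c\ge6$, the function $\varphi_c(w)=w(1-ce^{-w})$ has derivative at least $1$ on $[1,\infty)$, and $\varphi_c(1)<-1$. So we can define $w_0=-1$ and, recursively, $w_j>1$ by $\varphi_c(w_j)=w_{j-1}$. Each $w_j$ is continuous in $c$, and
\begin{equation}\label{eq:incr}
w_j-w_{j-1}=c\,w_je^{-w_j}>0.
\end{equation}
The numbers $x_j=-w_j$ satisfy \eqref{eq:cyc} for $1\le j\le n-1$. They satisfy it for $j=0$ exactly when $w:=w_{n-1}$ equals $ec-1$.

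By convexity and \eqref{eq:incr}, $e^{w_j}-e^{w_{j-1}}\le cw_j$, and so $e^w\le1+cnw$. If $w\ge ec-1$, then $c\le w$ and
\begin{equation}\label{eq:wbound}
e^w\le1+nw^2,
\end{equation}
which bounds $w$, and hence $c$, in terms of $n$. Thus $w<ec-1$ when $c$ is large. On the other hand, \eqref{eq:incr} shows that $w_j$ has no finite limit as $j\to\infty$. So at $c=6$ we have $w>ec-1$ for all sufficiently large $n$. By the intermediate value theorem, $w=ec-1$ for some $c>6$.

For this $c$, \eqref{eq:wbound} gives $w\le(1+o(1))\log n$. Finally, by \eqref{eq:incr},
\[
\alpha=ec+\Big(1+\frac1{w_1}\Big)+\sum_{j=2}^{n-1}\Big(1-\frac{w_{j-1}}{w_j}\Big)\le w+3+\log w.\qedhere
\]
\end{proof}

\section{Softmax Policy Gradient}\label{sec:unreg}
Now let $\tau=0$. It is shown in \cite[Theorem~4.4]{LLW} that $V^k\to V^*$ for every constant step size $\eta>0$. (The normalization $r_{\max}=1$ used there only rescales $\eta$.) We determine the leading term of the error. Let $\Delta_{s,a}=-A^*(s,a)\ge0$, and let $m_s$ be the number of optimal actions at $s$, that is, of actions with $\Delta_{s,a}=0$.

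\begin{theorem}[Exact Sublinear Rate for any Constant Step Size]\label{thm:unreg}
For any MDP, any $\eta>0$ and any $\theta^0$,
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\,k\bigl(V^*(\mu)-V^k(\mu)\bigr)\le\frac1\eta\sum_s\frac{m_s(n-m_s)}{n}.
\end{equation}
If the optimal policy is unique, then for every distribution $\rho$,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}k\bigl(V^*(\rho)-V^k(\rho)\bigr)=\frac{n-1}{n\,\eta}\sum_s\frac{d_\rho^*(s)}{d_\mu^*(s)}.
\end{equation}
For $\rho=\mu$ this limit is $|\calS|(n-1)/(n\eta)$, so that equality holds in \eqref{eq:limsup}.
\end{theorem}
\begin{proof}
By \eqref{eq:pdl},
\begin{equation}\label{eq:err}
V^*(\rho)-V^k(\rho)=\frac1{1-\gamma}\sum_sd_\rho^k(s)\sum_a\pi^k_{s,a}\Delta_{s,a}.
\end{equation}
For $\rho=\mu$, denote the left side by $\calL_k$ and the contribution of state $s$ by $\calL_k(s)$. Since $V^k\to V^*$, we have $A^k_{s,a}\to-\Delta_{s,a}$, and $\pi^k_{s,a}\to0$ whenever $\Delta_{s,a}>0$. Thus $u^k\to0$ and $\pi^{k+1}-\pi^k\to0$. The map $\pi\mapsto d_\mu^\pi(s)$ is uniformly continuous and bounded away from zero, so $d_\mu^{k+1}(s)/d_\mu^k(s)\to1$.

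\emph{Proof of \eqref{eq:limsup}.} Put $c_s=m_s(n-m_s)/n$ and $C=\sum_sc_s$. If $C=0$ there is nothing to prove. Otherwise $\calL_k>0$ for all $k$. By \eqref{eq:pdl} and \eqref{eq:identity},
\[
\calL_k-\calL_{k+1}=\frac{1+o(1)}{\eta}\sum_s\|u_s^k\|_2^2.
\]
At a state with $c_s>0$, the entries of $u_s^k$ on the $n-m_s$ non-optimal actions sum to $-(1+o(1))\eta\calL_k(s)$. The entries on the $m_s$ optimal actions sum to the opposite number. Since $\frac1{m_s}+\frac1{n-m_s}=\frac1{c_s}$, two applications of the Cauchy--Schwarz inequality give
\[
\calL_k-\calL_{k+1}\ge(1-o(1))\,\eta\sum_{s:\,c_s>0}\frac{\calL_k(s)^2}{c_s}\ge(1-o(1))\,\frac{\eta\,\calL_k^2}{C}.
\]
Hence $1/\calL_{k+1}-1/\calL_k\ge(1-o(1))\eta/C$, and \eqref{eq:limsup} follows by summation.

\emph{Proof of \eqref{eq:limit}.} Now $\pi^k\to\pi^*$. Fix $s$, drop it from the notation, and let $a_*$ be the optimal action. With $h=\eta d_\mu^*(s)/(1-\gamma)$,
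\begin{equation}\label{eq:uasym}
u_a^k=-(1+o(1))\,h\,\Delta_a\pi_a^k\qquad(a\ne a_*).
\end{equation}
For $a\neq a_*$ put $v_a^k=\exp(-\theta_a^k)/\Delta_a$. Then
\[
v_a^{k+1}-v_a^k=v_a^k\bigl(e^{-u_a^k}-1\bigr)=(1+o(1))\,\frac{h}{\sum_b\exp(\theta_b^k)},
\]
and the leading term does not depend on $a$. So these sequences are eventually increasing, and either all of them converge or all tend to infinity. In the first case every $\theta_a^k$ with $a\ne a_*$ converges, and so does $\theta^k_{a_*}=-\sum_{a\ne a_*}\theta_a^k$. This contradicts $\pi_a^k\to0$. Thus all tend to infinity, and the Stolz--Ces\`aro theorem gives
\[
\frac{\Delta_b\pi_b^k}{\Delta_a\pi_a^k}=\frac{v_a^k}{v_b^k}\to1\qquad(a,b\ne a_*).
\]
Combining this with \eqref{eq:uasym} and $u^k_{a_*}=-\sum_{b\ne a_*}u_b^k$ yields $u^k_{a_*}-u_a^k=(1+o(1))\,n\,h\,\Delta_a\pi_a^k$. Therefore
\[
\frac{\pi^{k+1}_{a_*}}{\pi_a^{k+1}}-\frac{\pi^k_{a_*}}{\pi_a^k}=\frac{\pi^k_{a_*}}{\pi_a^k}\bigl(e^{u^k_{a_*}-u_a^k}-1\bigr)\to n\,h\,\Delta_a.
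\]
It follows that $k\,\pi_a^k\Delta_a\to1/(nh)$ for each of the $n-1$ non-optimal actions. Substituting into \eqref{eq:err} proves \eqref{eq:limit}.
\end{proof}

\begin{remark}
The constant in the upper bound \cite[Theorem~4.5]{LLW} contains $(1-\gamma)^{-3}$ and the inverse square of the smallest probability of acting optimally along the run. The constant in the lower bound \cite[Theorem~4.6]{LLW} decays like $\exp(-2\eta/(1-\gamma)^2)$. For a unique optimal policy, Theorem~\ref{thm:unreg} closes this gap asymptotically. At $\rho=\mu$ the limit does not depend on the rewards, the transitions, the discount factor or the initialization. These can still make the transient phase very long \cite{LWCC}, so the theorem does not replace the bound of \cite{LLW} for finite $k$.
\end{remark}

\section{Conclusion}\label{sec:concl}
Entropy softmax PG converges on all MDPs from all initializations exactly when $\eta\le\eta_*$, and it does so linearly when $\eta<\eta_*$. On an individual MDP, convergence fails almost everywhere above $\eta_{\rm loc}$, and it can fail far below $\eta_{\rm loc}$ for some initializations. Two questions remain open. The first is to describe the set of globally convergent step sizes of a given MDP between $\eta_*$ and $\eta_{\rm loc}$. The second is whether the limit in \eqref{eq:limit} exists when the optimal policy is not unique; in that case we have proved only \eqref{eq:limsup}.

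\appendix
\section{Proof of Lemma~\ref{lem:ent}}\label{app:ent}
For $c>0$, the function $\psi_c(x)=x\log(x/c)-x+c$ is convex and non-negative, and
\[
\E_\pi[\psi_c(f)]=\Ent_\pi(f)+\psi_c(\E_\pi[f]).
\]
With $p^2=\max_af_a$, $q^2=\min_af_a$ and $p,q>0$, it follows that $\Ent_\pi(f)\le\max\{\psi_c(p^2),\psi_c(q^2)\}$. Choose
\[
c=\frac{p^2+pq+q^2}{3}.
\]
This choice is symmetric in $p$ and $q$. So it suffices to show $\psi_c(p^2)\le\frac12(p-q)^2$ for all $p,q>0$, in either order. By homogeneity we may take $p=1$ and $q=1+t$ with $t>-1$. Then $c=1+t+t^2/3$ and $\psi_c(1)=g(t):=c-1-\log c$. We have $g(0)=0$ and
\[
g'(t)=\frac{(t+t^2/3)(1+2t/3)}{1+t+t^2/3}=t\cdot\frac{1+t+2t^2/9}{1+t+t^2/3}.
\]
The last fraction lies in $(0,1]$ for $t>-1$. Integrating from $0$ to $t$ gives $g(t)\le t^2/2$. \qed

\section{Proof of Lemma~\ref{lem:null}}\label{app:null}
Let $\mathcal N$ be the set in the lemma. All norms below are Euclidean.

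\paragraph{Claim 1.} \emph{Preimages of null sets under $G:\Theta\to\Theta$ are null.}

The map $G$ is real analytic. If $\det DG$ is not identically zero, then $G$ is a local diffeomorphism outside a closed null set, and the claim follows. Choose $\bar\theta\in\Theta$ with a unique largest entry at each state, and consider $\theta=t\bar\theta$ as $t\to\infty$. The first two derivatives of $\pi_\theta$ with respect to $\theta$ tend to zero exponentially fast. So do those of the entropy $\mathcal H(s)$ of $\pi_{\theta,s}$, whose gradient is $-F(\pi_{\theta,s})\theta_s$. Now
\[
V^\pi(\mu)=\mu^T(I-\gamma P^\pi)^{-1}(r^\pi+\tau\mathcal H),\qquad r^\pi(s)=\sum_a\pi(a|s)r(s,a),
\]
is a smooth function of $(\pi,\mathcal H)$, which ranges over a compact set. Hence $\nabla^2_\theta V^{\pi_\theta}(\mu)\to0$ and $DG\to I$ along this ray, so $\det DG\not\equiv0$.

\paragraph{Claim 2.} \emph{There is a ball $\mathcal U$ centered at $\theta^*$ such that the set $\mathcal N_0$ of points of $\mathcal N$ whose whole orbit lies in $\mathcal U$ is null.}

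Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $J$ whose eigenvalues have modulus $\chi$. Choose $\chi''\in(\chi',\chi)$ larger than the moduli of all other eigenvalues, and put $\varepsilon=(\chi-\chi'')/4$. Choose $\mathcal U$ so that $\|DG-J\|\le\varepsilon$ on it.

Let $\xi^k$ be the difference of the orbits of two distinct points of $\mathcal N_0$. Then $\|\xi^{k+1}-J\xi^k\|\le\varepsilon\|\xi^k\|$. If $\|\Pi\xi^k\|\ge\|(I-\Pi)\xi^k\|$, then $\|\xi^k\|\le2\|\Pi\xi^k\|$ and
\[
\|\Pi\xi^{k+1}\|\ge(\chi-2\varepsilon)\|\Pi\xi^k\|=(\chi''+2\varepsilon)\|\Pi\xi^k\|\ge\|(I-\Pi)\xi^{k+1}\|.
\]
So if this condition held at $k=0$, it would hold for all $k$. We would then have $\|\xi^k\|\ge(\chi-2\varepsilon)^k\|\Pi\xi^0\|$ with $\Pi\xi^0\neq0$ and $\chi-2\varepsilon>\chi'$, contradicting $\|\xi^k\|=O((\chi')^k)$. Therefore $\|\Pi\xi^0\|<\|(I-\Pi)\xi^0\|$. This means that $\mathcal N_0$ is the graph of a Lipschitz map over a subset of the proper subspace $\ker\Pi$, and so it is null.

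\medskip
Every orbit starting in $\mathcal N$ eventually stays in $\mathcal U$. Hence $\mathcal N\subset\bigcup_{j\ge0}G^{-j}(\mathcal N_0)$, which is null by the two claims. \qed

\end{document}
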